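\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Approximation Thresholds in the Polynomial Hierarchy\\ for Bilevel and Robust Optimization}
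\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"une and Wulf proved that the interdiction, min-max regret and two-stage variants of a large class of NP-complete problems are complete for $\Sigma^p_2$ or $\Sigma^p_3$. Their meta-theorem and its recent extensions concern exact solutions. Under the same hypotheses, we strengthen all three parts to hardness of approximation with optimal exponents. Let $N$ be the number of uncertain or blockable elements and fix $\eps>0$. Interval min-max regret is $\Sigma^p_2$-hard to approximate within $2-N^{-1/2+\eps}$, whereas $2N+4$ rounds of constraint generation always achieve the ratio $2-1/(3\sqrt N)$. A minimum blocker is $\Sigma^p_2$-hard to approximate within $N^{1-\eps}$. The $k$-stage adjustable problem remains $\Sigma^p_{2k-1}$-hard, and PSPACE-hard for unbounded $k$, when the adversary's budgets in the two cases differ by a factor $N^{1-\eps}$. For polynomially bounded nominal costs, we also remove the tightness hypothesis from the regret theorem, at the price of a non-uniform reduction.
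\end{abstract}

\section{Introduction}

Interdiction, min-max regret and adjustable robust optimization all take a \emph{nominal} combinatorial problem and add an opponent. The result is a game in which Alice commits to a decision and Bob replies. If the nominal problem is NP-complete, the game is usually harder still. Gr\"une and Wulf \cite{GW} made this precise for the class of \emph{SSP-NP-complete} problems, which includes vertex cover, clique, knapsack, Steiner tree and the traveling salesman problem (TSP). The interdiction variants of these problems are $\Sigma^p_2$-complete, as are the regret variants under a tightness hypothesis. The two-stage variants are $\Sigma^p_3$-complete.

As an example, suppose that the length of each edge in a TSP instance is only known to lie in an interval. Alice picks a tour $S$. Bob then fixes the lengths $c$ and exhibits a tour $T$ that would have been better. The value of the game is
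\[
\OPT=\min_{S}\ \max_{c}\ \max_{T}\ \bigl(c(S)-c(T)\bigr).
\]
Computing $\OPT$ is $\Sigma^p_2$-hard. Yet a tour that is optimal for the midpoints of the intervals has regret at most $2\cdot\OPT$ \cite{KZ}, and it takes only one call to a TSP solver. The completeness theorem does not say whether further calls could bring the factor down to $1.01$. We show that they cannot even bring it down to $1.99$, unless the polynomial hierarchy collapses, and we determine the order of the improvement that is possible.

\paragraph*{The natural notion of approximation for bilevel problems}
Ordinary polynomial-time approximation says little here. If all intervals are points, then $\OPT=0$, and any finite ratio already requires solving the TSP. In practice such problems are attacked by repeated calls to an integer programming solver. The corresponding model is polynomial time with an NP oracle. To exclude approximation in this model, we prove that a \emph{gap} version of the problem is hard for $\Sigma^p_2$ or a higher class.

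\subsection{Literature overview}

\paragraph*{General area}
Min-max regret is surveyed in \cite{ABV}. The factor $2$ of the midpoint solution is due to Kasperski and Zieli\'nski \cite{KZ}, and instance-dependent refinements appear in \cite{CG,GS}. Constraint generation is a standard exact method \cite{IS,ABV}. We know of no earlier worst-case ratio below $2$ for it after polynomially many rounds. For NP-hard nominal problems there are polynomial-time algorithms whose guarantee involves both the regret and the nominal optimum \cite{GMP,KMN}. That is a different measure from ours.

\paragraph*{Closely related work}
The meta-theorem of \cite{GW} builds on the thesis of Johannes \cite{Joh}. It covers earlier results on single problems, such as regret knapsack \cite{DW} and two-stage TSP \cite{GLW}. It has since been extended to unit-cost interdiction \cite{GWb}, and by Gr\"une, Johannes, Orlin and Wulf \cite{GJOW} to all levels of the hierarchy and to PSPACE. Gr\"une, Orlin and Wulf \cite{GOW} develop the regret part into a theory of reductions that preserve optimal solutions. These meta-theorems are about exact solution. Goerigk, Lendl and Wulf \cite{GLW} raise the question of $\Sigma^p_3$-hardness of approximation.

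Hardness of approximation for $\Sigma^p_2$ by means of dispersers originates with Umans \cite{Uma}. Ta-Shma, Umans and Zuckerman \cite{TUZ} obtained factors $N^{1-\eps}$ for problems such as succinct set cover. Dick and Umans \cite{DU} matched a lower bound of this kind by an algorithm with an NP oracle. Our interdiction theorem is an adaptation of Umans' method, and we claim no new technique for it. The regret theorems and the multi-stage theorem are, to our knowledge, new even when the nominal problem is satisfiability.

\subsection{Our contribution}

Let $\Pi$ be any SSP-NP-complete problem, and let $N$ be the number of elements that can be blocked or whose cost is uncertain. For every fixed $\eps>0$ we obtain the following picture. The first column of results is the state of the art \cite{GW,GJOW,GOW}.
\begin{center}
\begin{tabular}{llll}
\hline
Variant of $\Pi$ & Exact problem & Equally hard within & With an NP oracle\\
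\hline
Interdiction & $\Sigma^p_2$-complete & $N^{1-\eps}$ & $N$\\
Regret (tight $\Pi$) & $\Sigma^p_2$-complete & $2-N^{-1/2+\eps}$ & $2-1/(3\sqrt N)$\\
$k$-stage (gap in budget) & $\Sigma^p_{2k-1}$-complete & $N^{1-\eps}$ & $N$\\
\hline
\end{tabular}
\end{center}
Each hardness result contains the corresponding hardness result of \cite{GW} and needs no additional hypothesis. It therefore applies to the problems in their compendium without further work.

\textbf{Interdiction.} A minimum blocker is $\Sigma^p_2$-hard to approximate within $N^{1-\eps}$ (Theorem~\ref{thm:inter}). The ratio $N$ is trivial.

\textbf{Min-max regret.} Our main result is that the best ratio attainable with an NP oracle is
\[
2-N^{-1/2+o(1)},
\]
unless $\Sigma^p_2=\mathrm P^{\NP}$. The upper bound holds for every nominal problem (Theorem~\ref{thm:alg}). The lower bound holds under the tightness hypothesis of \cite{GW} (Theorem~\ref{thm:regret}). If the nominal costs are polynomially bounded, the lower bound holds without tightness, under non-uniform reductions (Theorem~\ref{thm:nontight}).

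\textbf{Adjustable robust optimization.} It is $\Sigma^p_{2k-1}$-hard to tell whether a $k$-stage instance fails under the budget $\Gamma$ or withstands the budget $N^{1-\eps}\Gamma$. For unbounded $k$ this is PSPACE-hard (Theorem~\ref{thm:multi}). Note that this gap is in the budget and not in the objective value.

We measure ratios by $N$ because an SSP reduction may add any polynomial number of irrelevant elements. All our instances have size $N^{O(1)}$. In terms of the input size $s$, we thus get the factors $s^{\delta}$ and $2-s^{-\delta}$ for some $\delta>0$ depending on $\Pi$.

\subsection{Technical overview}

An SSP-NP-complete problem can display any NP-set of bit strings on a designated part of its universe. We choose these sets to be built from error-correcting codes.

For regret, the relevant quantity is the Hamming radius of the displayed set. In the reduction of \cite{GW}, Bob wins by playing the exact complement of Alice's assignment, and a nearby reply costs him only one unit. We keep this idea but encode assignments so that any two codewords differ in almost exactly half of the positions. If the complement of Alice's codeword is unavailable, Bob then loses almost half of his payoff.

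The algorithm shows that this construction cannot be improved by much. If constraint generation keeps returning solutions with regret close to $2\cdot\OPT$, then these solutions are almost equidistant. A rank argument allows only $O(N)$ such points when the relative error is a small multiple of $N^{-1/2}$.

For interdiction and for several stages, a player announces an assignment by blocking a small set that encodes it. A much larger set still contains only polynomially many encodings, and the opponent answers all of them. With several stages, these lists could multiply. We prevent this by encoding the entire history in every stage.

\section{Preliminaries}

Deciding a quantified Boolean formula with $k$ alternating blocks, the first existential, is $\Sigma^p_k$-complete. For an unbounded number of blocks it is PSPACE-complete \cite{Sto,Wra}. By adding unused variables, we assume that every block has $n$ variables, where $n$ is the encoding length of the quantifier-free part $\psi$.

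It is \emph{$\mathcal C$-hard to distinguish} (A) from (B) if every language in $\mathcal C$ has a polynomial-time map that sends members to instances satisfying (A) and non-members to instances satisfying (B). The hardness is \emph{non-uniform} if the map also receives polynomially many advice bits that depend only on the input length. We assume throughout that $1/\eps$ is an integer, at least $2$. Decreasing $\eps$ only strengthens our statements.

We write $c(S)=\sum_{e\in S}c(e)$, and $\one_X$ for the indicator function of $X$. For bit strings, $\dist$ is the Hamming distance and $\overline z$ is the complement of $z$. To $x\in\bin^n$ we associate the polynomial $p_x(Y)=\sum_{i=1}^n x_iY^{i-1}$.

We use two facts about a field $\FF$ of size $2^s$. An irreducible polynomial of degree $n$ over $\FF$ can be found in deterministic time polynomial in $n$ and $s$ \cite{Sho}. The roots in $\FF$ of a nonzero polynomial of degree $n$ can be found within the same bound \cite{Ber}.

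\section{Framework}

The following three definitions are from \cite{GW}.

\begin{definition}[Subset search problem]
A \emph{subset search problem} (SSP) $\Pi=(\I,\U,\sol)$ assigns to each instance $I\in\I$ a universe $\U(I)$ and a family $\sol(I)\subseteq 2^{\U(I)}$ of \emph{solutions}. We assume that the universe can be listed, and membership in $\sol(I)$ tested, in polynomial time.
\end{definition}

For \textsc{Satisfiability}, the universe of a CNF formula $\varphi$ is its set of literals. The solutions are the sets of true literals of the satisfying assignments.

\begin{definition}[SSP-NP-completeness]
An SSP $\Pi$ is \emph{SSP-NP-complete} if from each CNF formula $\varphi$ one can compute in polynomial time an instance $I$ and an injection $f:\U(\varphi)\to\U(I)$ such that
\begin{equation}\label{eq:ssp}
\{f(S):S\in\sol(\varphi)\}=\{S'\cap f(\U(\varphi)):S'\in\sol(I)\}.
\end{equation}
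\end{definition}

\begin{definition}[Linear optimization problem, tightness]
A \emph{linear optimization problem} (LOP) assigns to each instance a universe $\U(I)$, a family $\F(I)$ of \emph{feasible sets}, costs $d:\U(I)\to\Z$ and a threshold $t\in\Z$. The universe, costs and threshold are computable, and feasibility is decidable, in polynomial time. We regard an LOP as an SSP with $\sol(I)=\{F\in\F(I):d(F)\le t\}$. An SSP-NP-complete LOP is \emph{tight} if the reduction in \eqref{eq:ssp} can be chosen so that, for satisfiable $\varphi$, no feasible set costs less than $t$.
\end{definition}

Maximization is modeled by negative costs. The LOPs in the compendium of \cite{GW} are tight. Any SSP-NP-complete problem also becomes a tight LOP by setting $\F=\sol$, $d=0$ and $t=0$. For an instance of an LOP we put
\[
\kappa=1+|t|+\sum_{e\in\U(I)}|d(e)|,\qquad\text{so that}\qquad d(F)+\kappa\ge t+1\ \text{ for every }F\subseteq\U(I).
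\]

We will always use \eqref{eq:ssp} in the following form. A Boolean circuit $C$ \emph{presents} the set $Z=\{z\in\bin^M:\exists u\ C(z,u)=1\}$. Given a set $W$ of $2M$ distinct elements $e_j^0,e_j^1$ for $1\le j\le M$, we say that $F$ has \emph{trace} $z\in\bin^M$ on $W$ if $F\cap W=\{e_1^{z_1},\dots,e_M^{z_M}\}$.

\begin{lemma}\label{lem:embed}
Let $\Pi$ be SSP-NP-complete. From a circuit presenting $Z\subseteq\bin^M$ one can compute in polynomial time an instance $I$ and a set $W=\{e_j^0,e_j^1:1\le j\le M\}\subseteq\U(I)$ such that every solution has a trace on $W$, and the set of these traces is $Z$. If $\Pi$ is a tight LOP and $Z\neq\emptyset$, then the solutions are exactly the minimizers of $d$ over $\F(I)$.
\end{lemma}

\begin{proof}
Introduce a variable for each input and each gate. Write clauses stating that every gate is evaluated correctly and that the output is $1$. The satisfying assignments of this formula restrict on $z_1,\dots,z_M$ to exactly the strings in $Z$. Apply \eqref{eq:ssp}, and put $e_j^1=f(z_j)$ and $e_j^0=f(\neg z_j)$. In the tight case a solution exists and no feasible set costs less than $t$, so the minimum of $d$ is $t$.
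\end{proof}

\section{Interdiction Problems}

\begin{definition}[Combinatorial interdiction]
The input is an instance $I$ of an SSP and a set $B\subseteq\U(I)$ of $N$ \emph{blockable} elements. A \emph{blocker} is a subset of $B$ that meets every solution. We assume that $B$ itself is a blocker and ask for a smallest one.
\end{definition}

\begin{observation}
One NP query suffices for the ratio $N$.
\end{observation}

\begin{proof}
If $I$ has no solution, return $\emptyset$. Otherwise every blocker is nonempty, and we return $B$.
\end{proof}

\subsection{Encoding assignments by small sets}

The next lemma uses the codes of Parvaresh and Vardy \cite{PV}, with the analysis of Guruswami, Umans and Vadhan \cite{GUV}. We include the short proof to fix the parameters.

\begin{lemma}\label{lem:list}
Fix $\eps$. In time polynomial in $n$ one can compute a set $V$ and integers $q,L$ with
\[
n^2q\,|V|^{1-\eps}\le L<|V|
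\]
for which the following holds. There is a polynomial-time map $E$ from $\bin^n$ to subsets of $V$ of size at most $q$. For every $D\subseteq V$ with $|D|\le L$, the list $\Lambda(D)=\{x:E(x)\subseteq D\}$ has at most $L$ members and can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $m=2/\eps$ and $h=2n^2(2nm)^{m-1}$. Let $q$ be the power of two with $nmh<q\le 2nmh$. Put $V=\FF_q^m$ and $L=h^m-1<|V|$. All these sizes are polynomial in $n$. Since $h^m=2n^2(2nmh)^{m-1}\ge 2n^2q^{m-1}$, we have $L\ge n^2q^{m-1}=n^2q|V|^{1-\eps}$.

Fix an irreducible $P\in\FF_q[Y]$ of degree $n$. Let $p_{x,i}=p_x^{h^i}\bmod P$ and
\[
E(x)=\{(p_{x,0}(\alpha),\dots,p_{x,m-1}(\alpha)):\alpha\in\FF_q\}.
\]
Let $|D|\le L$. By solving a linear system with $h^m>|D|$ unknowns, find a nonzero $Q\in\FF_q[Y_0,\dots,Y_{m-1}]$ that vanishes on $D$ and has degree less than $h$ in each variable.

If $E(x)\subseteq D$, then $Q(p_{x,0}(Y),\dots,p_{x,m-1}(Y))$ has $q$ roots and degree at most $m(h-1)(n-1)<q$. So it is the zero polynomial. Reducing modulo $P$ shows that $p_x$, as an element of the field $\FF_q[Y]/(P)$, is a root of
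\[
Q^*(X)=Q(X,X^h,\dots,X^{h^{m-1}}).
\]
Distinct monomials of $Q$ give distinct powers of $X$, so $Q^*$ is nonzero, and its degree is at most $L$. Distinct strings $x$ give distinct field elements. Hence $|\Lambda(D)|\le L$. We obtain $\Lambda(D)$ by computing the roots of $Q^*$ and testing each of them.
\end{proof}

\subsection{A meta-reduction with a gap}

\begin{theorem}\label{thm:inter}
Let $\Pi$ be SSP-NP-complete and fix $\eps$. Given $(I,B)$ and an integer $\Gamma\ge1$, it is $\Sigma^p_2$-hard to distinguish whether some blocker has size at most $\Gamma$ or every blocker has size greater than $N^{1-\eps}\Gamma$.
\end{theorem}

\begin{proof}
We reduce from $\Phi=\exists x\,\forall y\,\psi(x,y)$.

\emph{Definition of the instance.} Take $V,q,L,E$ from Lemma~\ref{lem:list}. Identify subsets of $V$ with their indicator vectors and let
\[
Z=\{D\subseteq V: |D|\le L,\text{ and for each }x\in\Lambda(D)\text{ there is a }y\text{ with }\psi(x,y)=0\}.
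\]
Apply Lemma~\ref{lem:embed} to $Z$. Let $B=\{e_v^0:v\in V\}$ and $\Gamma=q$, so that $N=|V|$.

\emph{Correctness.} A solution with trace $D'$ avoids $\{e_v^0:v\in D\}$ exactly when $D\subseteq D'$. Thus $D$ defines a blocker if and only if no member of $Z$ contains $D$. In particular $B$ is a blocker, because $|V|>L$.

Suppose that $\Phi$ is true, with witness $x^*$. Every $D'\supseteq E(x^*)$ of size at most $L$ has $x^*\in\Lambda(D')$ and so is not in $Z$. Hence $E(x^*)$ defines a blocker of size at most $\Gamma$. If $\Phi$ is false, then every set of size at most $L$ lies in $Z$. Every blocker then has size greater than $L\ge N^{1-\eps}\Gamma$.

\emph{Polynomial time.} Membership in $Z$ is certified by at most $L$ strings $y$, and the certificate can be checked in polynomial time. So a circuit presenting $Z$ can be built in polynomial time.
\end{proof}

\subsection{The cost version}

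In the cost version of \cite{GW}, every element may be blocked at a given cost. Assign cost $1$ to the $N$ elements of $B$ and cost $L+1$ to all others. The cheapest blocker then costs at most $\Gamma$ if $\Phi$ is true, and more than $L$ if $\Phi$ is false. The gap of Theorem~\ref{thm:inter} therefore carries over.

\section{Min-Max Regret Problems with Interval Uncertainty}

\begin{definition}[Interval min-max regret]
The input is an instance $I$ of an LOP with $\F=\F(I)\ne\emptyset$, together with integers $\underline c(e)\le\overline c(e)$ for all $e\in\U(I)$. Let $N$ be the number of elements with $\underline c(e)<\overline c(e)$. The \emph{regret} of $S\in\F$ is
\[
\reg(S)=\max_{\underline c\le c\le\overline c}\ \max_{T\in\F}\ \bigl(c(S)-c(T)\bigr),
\]
and $\OPT=\min_{S\in\F}\reg(S)$.
\end{definition}

Let $\mu=(\overline c+\underline c)/2$ and $w=(\overline c-\underline c)/2$. For fixed $S$ and $T$, the largest value of $c(S)-c(T)$ is
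\begin{equation}\label{eq:R}
R(S,T)=\overline c(S\setminus T)-\underline c(T\setminus S)=\mu(S)-\mu(T)+w(S\triangle T).
\end{equation}
Thus $\reg(S)=\max_{T\in\F}R(S,T)\ge0$. The last expression in \eqref{eq:R} shows that
\begin{equation}\label{eq:tri}
R(S,T)\le R(S,S')+R(S',T).
\end{equation}
We first prove the upper bound and then the matching hardness.

\subsection{Improving on the midpoint solution}

Assume $N\ge1$, since otherwise a minimizer of $\mu$ has regret $0$. Let $J=2N+4$. The following algorithm is the usual constraint generation scheme \cite{IS,ABV}, with one change: Alice's earlier proposals are added as constraints along with Bob's replies.
\begin{enumerate}
\item Let $S_1\in\F$ minimize $\mu$.
\item For $i=1,\dots,J$, let $T_i\in\F$ maximize $R(S_i,T_i)$. If $i<J$, let $S_{i+1}$ be a minimizer over $S\in\F$ of
\[
\max\bigl\{R(S,T):T\in\{S_1,T_1,\dots,S_i,T_i\}\bigr\}.
\]
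\item Return a set $S_i$ for which $\reg(S_i)=R(S_i,T_i)$ is smallest.
\end{enumerate}

\begin{theorem}\label{thm:alg}
For every LOP, this algorithm runs in polynomial time with an NP oracle and returns a set of regret at most $\bigl(2-\frac1{3\sqrt N}\bigr)\OPT$.
\end{theorem}

\begin{proof}
Each step optimizes over $\F$ a polynomial-time computable function with half-integral values. With an NP oracle, binary search finds the optimal value, and an optimizer is then found element by element.

Let $r=\OPT$ and $\gamma=1/(3\sqrt N)$. Suppose for a contradiction that $R(S_i,T_i)>(2-\gamma)r$ for all $i\le J$.

\emph{The proposals are almost equidistant.} Let $i<j$. An optimal solution is a candidate in the problem defining $S_j$, so $R(S_j,S_i)\le r$ and $R(S_j,T_i)\le r$. By \eqref{eq:tri} we have $R(S_i,S_j)\ge R(S_i,T_i)-R(S_j,T_i)$. Therefore
\begin{equation}\label{eq:two}
R(S_j,S_i)\le r\qquad\text{and}\qquad R(S_i,S_j)>(1-\gamma)r.
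\end{equation}
Take $i=1$. By the choice of $S_1$ and by \eqref{eq:R},
\[
0\le 2\bigl(\mu(S_j)-\mu(S_1)\bigr)=R(S_j,S_1)-R(S_1,S_j)<\gamma r .
\]
Hence $r>0$, and $|\mu(S_i)-\mu(S_j)|<\gamma r/2$ for all $i,j$. Write $\rho_{ij}=w(S_i\triangle S_j)$. Substituting \eqref{eq:R} into \eqref{eq:two} gives
\[
(1-\tfrac32\gamma)\,r<\rho_{ij}<(1+\tfrac12\gamma)\,r\qquad(i\neq j).
\]
In other words, $|\rho_{ij}-s|<\gamma r$ for $s=(1-\gamma/2)r$.

\emph{There are few such points.} Consider the symmetric $J\times J$ matrix with entries $A_{ij}=1-\rho_{ij}/s$. Its diagonal entries are $1$. Since $\gamma\le1/3$, its other entries satisfy
\[
|A_{ij}|<\frac{\gamma}{1-\gamma/2}\le\frac{2}{5\sqrt N}.
\]
Moreover,
\[
A_{ij}=\Bigl(1-\frac{w(S_i)}s\Bigr)-\frac{w(S_j)}s+\frac2s\sum_{e:\,w(e)>0}w(e)\,\one_{S_i}(e)\one_{S_j}(e).
\]
This writes $A$ as a sum of $N+2$ matrices of rank at most one. We finish with the standard trace bound \cite{Wel,Alo}. The Cauchy--Schwarz inequality for the nonzero eigenvalues gives $(\tr A)^2\le\rank(A)\sum_{i,j}A_{ij}^2$. Using $N+2\le3N$, we get
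\[
J^2\le (N+2)\Bigl(J+\frac{4J^2}{25N}\Bigr)\le (N+2)J+\frac{12}{25}J^2 .
\]
Thus $J\le\frac{25}{13}(N+2)<2N+4$, a contradiction.
\end{proof}

The function $R(S,T)$ is affine in the indicator vector of either argument. If $\F$ has a compact integer programming formulation, the algorithm therefore solves $O(N)$ compact integer programs.

\subsection{The radius of a set of strings}

The \emph{radius} of a nonempty set $Z\subseteq\bin^M$ is $\rad(Z)=\min_{z\in Z}\max_{z'\in Z}\dist(z,z')$. This quantity is our base problem.

\begin{lemma}\label{lem:radius}
Fix $\eps$. From $\Phi=\exists x\,\forall y\,\psi(x,y)$ one can compute in polynomial time positive integers $M,r$, which depend only on $n$, and a circuit presenting a nonempty set $Z\subseteq\bin^M$, such that
\begin{align*}
\Phi\text{ is true}&\ \Longrightarrow\ \rad(Z)+1\le r,\\
\Phi\text{ is false}&\ \Longrightarrow\ \rad(Z)-1>\bigl(2-(2M)^{-1/2+\eps}\bigr)\,r.
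\end{align*}
\end{lemma}

\begin{proof}
\emph{Definition of the instance.} Let $q$ be the least power of two with $q\ge(3n)^{1/\eps}$. Put $M=q^2$ and $r=(q^2+nq)/2$. Identify $\FF_q$ with a vector space over $\FF_2$, equipped with the standard inner product. We use a Reed--Solomon code concatenated with a Hadamard code, as in \cite{AGHP}:
\[
G(x)=\bigl(\langle p_x(\alpha),\beta\rangle\bigr)_{\alpha,\beta\in\FF_q}\in\bin^M .
\]
Define
\[
Z=\{G(x):x\in\bin^n\}\ \cup\ \{\overline{G(x)}:\psi(x,y)=0\text{ for some }y\}.
\]

\emph{Correctness.} For $x\ne x'$, the polynomials $p_x$ and $p_{x'}$ agree at no more than $n-1$ points $\alpha$. Such a point contributes nothing to $\dist(G(x),G(x'))$, and every other point contributes exactly $q/2$. Hence
\[
\frac{q^2-(n-1)q}2\le\dist(G(x),G(x'))\le\frac{q^2}2 .
\]
Suppose that $\Phi$ is true, with witness $x^*$. Every member of $Z$ other than $G(x^*)$ is of the form $G(x)$ or $\overline{G(x)}$ with $x\ne x^*$. Its distance from $G(x^*)$ is at most $(q^2+(n-1)q)/2\le r-1$.

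If $\Phi$ is false, then $Z$ is closed under complementation, so $\rad(Z)=q^2$. It follows that
\[
\rad(Z)-1\ge q^2-n^2=\Bigl(2-\frac{2n}q\Bigr)r .
\]
Finally, $(2M)^{-1/2+\eps}\ge q^{2\eps}/(\sqrt2\,q)\ge 3n/(\sqrt2\,q)>2n/q$.

\emph{Polynomial time.} The number $q$ is polynomial in $n$, and membership in $Z$ is certified by a pair $(x,y)$.
\end{proof}

\subsection{A meta-reduction with a gap}

The next lemma converts a radius into a regret. It tolerates solutions whose nominal costs are only approximately equal, which we will need in Section~\ref{sec:nontight}.

\begin{lemma}\label{lem:transfer}
Let $\emptyset\ne Z\subseteq\bin^M$ and $W=\{e_j^0,e_j^1:1\le j\le M\}\subseteq\U(I)$. Suppose that $a:\U(I)\to\Z$ and integers $\tau$ and $H\ge1$ satisfy the following conditions.
\begin{enumerate}
\item[(i)] Every $F\in\F$ has $a(F)\ge\tau$.
\item[(ii)] Every $z\in Z$ is the trace on $W$ of some $F_z\in\F$ with $a(F_z)\le\tau+H$.
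\item[(iii)] Every $F\in\F$ with $a(F)<\tau+2MH$ has a trace on $W$, and this trace lies in $Z$.
\end{enumerate}
Then the intervals $\underline c=a$ and $\overline c=a+H\one_W$ give
\[
H(\rad(Z)-1)\le\OPT\le H(\rad(Z)+1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:R} we have $R(S,T)=a(S)-a(T)+H\,|(S\setminus T)\cap W|$. If $S$ and $T$ have traces $z$ and $z'$, the last cardinality equals $\dist(z,z')$.

For the upper bound, let $z$ attain the radius and put $S=F_z$. If $T$ has a trace in $Z$, then $R(S,T)\le H+H\rad(Z)$ by (i) and (ii). Otherwise (iii) and $|S\cap W|=M$ give $R(S,T)\le H-2MH+MH\le0$.

For the lower bound, let $S\in\F$. If $S$ has a trace $z\in Z$, choose $z'\in Z$ with $\dist(z,z')\ge\rad(Z)$. Then $R(S,F_{z'})\ge-H+H\rad(Z)$. Otherwise, (iii) shows that every $z'\in Z$ satisfies $R(S,F_{z'})\ge(2M-1)H\ge H\rad(Z)$.
\end{proof}

\begin{theorem}\label{thm:regret}
Let $\Pi$ be a tight SSP-NP-complete LOP and fix $\eps$. Given an interval instance and an integer $t_R\ge1$, it is $\Sigma^p_2$-hard to distinguish
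\[
\OPT\le t_R\qquad\text{from}\qquad\OPT>\bigl(2-N^{-1/2+\eps}\bigr)\,t_R .
\]
This holds even if every interval has length $0$ or $1$.
\end{theorem}

\begin{proof}
Take $Z,M,r$ from Lemma~\ref{lem:radius} and apply Lemma~\ref{lem:embed} to $Z$. Let $a=2Md$, $H=1$ and $\tau=\min_{F\in\F}a(F)$. A feasible set either minimizes $d$ or has $a(F)\ge\tau+2M$. The traces of the minimizers are exactly the strings in $Z$. So Lemma~\ref{lem:transfer} applies, with $N=|W|=2M$. The claim follows from Lemma~\ref{lem:radius} with $t_R=r$.
\end{proof}

The proof uses tightness only to know the traces of the minimizers of $d$. It thus works with any reduction that maps satisfying assignments element by element onto optimal solutions, which is the principle behind the completeness notion of \cite{GOW}. The choice $\F=\sol$ and $d=0$ gives the same gap for the \emph{restricted} regret problem of \cite{GW}, for every SSP-NP-complete problem. In that case all intervals are $[0,0]$ or $[0,1]$.

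\begin{corollary}
Let $\Pi$ be a tight SSP-NP-complete LOP and let $\alpha=2-N^{-1/2+\eps}$. No polynomial-time algorithm with an NP oracle achieves the ratio $\alpha$, unless $\Sigma^p_2=\mathrm P^{\NP}$. No polynomial-time constructible mixed integer linear program always has its minimum between $\OPT$ and $\alpha\cdot\OPT$, unless $\Sigma^p_2=\NP$.
\end{corollary}

\begin{proof}
The regret of a given set can be computed with an NP oracle, and comparing it with $\alpha t_R$ separates the two cases of Theorem~\ref{thm:regret}. In those cases the minimum of the program is at most $\alpha t_R$ exactly when $\OPT\le t_R$. This comparison is in NP.
\end{proof}

\subsection{Removing the tightness hypothesis}\label{sec:nontight}

Without tightness, solutions may have different nominal costs, and a single very cheap solution can destroy the gap. We embed many independent copies of the construction and fix some of them, until the next copy has nearly uniform costs. The argument is in the spirit of Kadin's hard-string technique \cite{Kad}.

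\begin{theorem}\label{thm:nontight}
Let $\Pi$ be an SSP-NP-complete LOP, not necessarily tight, in which $|t|$ and all $|d(e)|$ are bounded by a polynomial in $|I|$. Fix $\eps$. Then it is non-uniformly $\Sigma^p_2$-hard to distinguish $\OPT\le t_R$ from $\OPT>(2-N^{-1/2+\eps})\,t_R$.
\end{theorem}

\begin{proof}
Read each $\sigma\in\bin^n$ as a formula $\psi_\sigma(x,y)$, where malformed strings denote the constant $0$. Let $Z_\sigma\subseteq\bin^M$ be the set that Lemma~\ref{lem:radius} constructs from $\exists x\,\forall y\,\psi_\sigma$. The numbers $M$ and $r$ depend only on $n$.

\emph{Definition of the nominal instance.} Let
\[
\mathcal P=\{(\sigma,z):\sigma\in\bin^n,\ z\in Z_\sigma\}\qquad\text{and}\qquad b=2Mn .
\]
A circuit presenting $\mathcal P^b$ can be built in time polynomial in $n$. Apply Lemma~\ref{lem:embed} to it. The resulting instance $I$ depends only on $n$, and the trace of each solution consists of $b$ \emph{blocks} from $\mathcal P$. By assumption $\kappa\le n^{O(1)}$. We may therefore assume $\kappa<\exp(n)$, since finitely many lengths can be handled by the advice.

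Define the \emph{depth} of $F\in\F$ as $\delta(F)=t+1-d(F)$. Then $\delta(F)\le\kappa$, and $F$ is a solution if and only if $\delta(F)\ge1$.

\emph{The advice.} For $0\le j\le b$ and $\pi\in\mathcal P^j$, let $H(\pi)$ be the largest depth of a solution whose trace begins with $\pi$. Such a solution exists, so $1\le H(\pi)\le\kappa$. We claim that there are $j<b$ and $\pi\in\mathcal P^j$ with
\begin{equation}\label{eq:stable}
H(\pi p)\ge\Bigl(1-\frac1{2M}\Bigr)H(\pi)\qquad\text{for all }p\in\mathcal P .
\end{equation}
Otherwise, starting from the empty sequence, we could append a violating block $b$ times. This would give $1\le(1-\frac1{2M})^b\kappa\le\exp(-n)\,\kappa<1$. The advice consists of such a $\pi$ and the number $H=H(\pi)$.

\emph{Definition of the intervals.} Let $\sigma$ be the input. For each position $\ell$ of the string $\pi\sigma$, carrying the bit $v$, put the element $e_\ell^{1-v}$ into a set $X$. A solution avoids $X$ exactly when its trace begins with $\pi\sigma$. Let $W'$ consist of the $2M$ elements that belong to the $z$-part of block $j+1$. Put
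\[
a=2M(d+\kappa\one_X),\qquad \tau=2M(t+1-H),\qquad \underline c=a,\qquad\overline c=a+H\one_{W'} .
\]
Given the advice, these numbers can be computed in polynomial time.

\emph{Correctness.} For every $F\in\F$,
\[
a(F)-\tau=2M\bigl(H-\delta(F)+\kappa\,|F\cap X|\bigr).
\]
If $F$ is not a solution, or if $F$ meets $X$, this is at least $2MH$. Otherwise $F$ is a solution whose trace begins with $\pi\sigma$. Then $\delta(F)\le H$, so $a(F)\ge\tau$, and the trace of $F$ on $W'$ lies in $Z_\sigma$. This proves conditions (i) and (iii) of Lemma~\ref{lem:transfer} for $Z_\sigma$ and $W'$.

For $z\in Z_\sigma$, apply \eqref{eq:stable} to $p=(\sigma,z)$. We obtain a solution $F_z$ that avoids $X$, has trace $z$ on $W'$, and satisfies $H-\delta(F_z)\le H/(2M)$. Thus $a(F_z)\le\tau+H$, which is (ii). Lemmas~\ref{lem:transfer} and~\ref{lem:radius} now give the claim with $t_R=Hr$ and $N=2M$.
\end{proof}

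For such problems, achieving the ratio $2-N^{-1/2+\eps}$ with an NP oracle would imply $\Sigma^p_2\subseteq\mathrm P^{\NP}/\mathrm{poly}$. By the relativized Karp--Lipton theorem \cite{KL}, the polynomial hierarchy would collapse to its third level.

\section{Two-Stage and Multi-Stage Adjustable Problems}

For $k=2$, the following game is the combinatorial two-stage problem of \cite{GW}. Games with more stages are studied in \cite{GLW,GJOW}.

\begin{definition}[Combinatorial $k$-stage problem]
The input is an instance $I$ of an SSP, a partition $\U(I)=U_1\cup\dots\cup U_k$, a set $B\subseteq\U(I)\setminus U_1$ of $N$ blockable elements, and a budget. Alice first chooses $S_1\subseteq U_1$. In each stage $i=2,\dots,k$, Bob blocks a set $B_i\subseteq B\cap U_i$, and then Alice chooses $S_i\subseteq U_i\setminus B_i$. The sum $|B_2|+\dots+|B_k|$ may not exceed the budget. Alice wins if $S_1\cup\dots\cup S_k\in\sol(I)$.
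\end{definition}

\begin{observation}
For $\Gamma\ge1$, one NP query distinguishes whether Alice wins against the budget $N\Gamma$ or loses against the budget $\Gamma$.
\end{observation}

\begin{proof}
Ask whether some solution avoids $B$. In the first case one does, since Bob can block all of $B$. In the second case none does, since Alice could play it against any budget.
\end{proof}

\subsection{A meta-reduction with a gap}

\begin{theorem}\label{thm:multi}
Let $\Pi$ be SSP-NP-complete, and fix $\eps$ and $k\ge2$. Given a $k$-stage instance and an integer $\Gamma\ge1$, it is $\Sigma^p_{2k-1}$-hard to distinguish whether Alice wins against the budget $N^{1-\eps}\Gamma$ or loses against the budget $\Gamma$. If $k$ is part of the input, this is PSPACE-hard.
\end{theorem}

\begin{proof}
We reduce from $\Phi=\exists x_1\,\forall y_2\,\exists x_2\cdots\forall y_k\,\exists x_k\ \psi$, with blocks of $n$ variables.

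\emph{Definition of the instance.} Take $V,q,L,E$ from Lemma~\ref{lem:list} for strings of length $(k-1)n$. A \emph{history} of stage $i$ is a sequence $\eta=(y_2,\dots,y_i)$. We define $E(\eta)$ by padding $\eta$ with zeros. For $D\subseteq V$ with $|D|\le L$, let $\Lambda_i(D)$ be the lexicographically ordered list of the histories $\eta$ of stage $i$ with $E(\eta)\subseteq D$. It has at most $L$ entries and can be computed in polynomial time.

A \emph{record} of stage $i\ge2$ consists of a set $D_i\subseteq V$ and a table $A_i$ with $L$ rows of $n$ bits. If $|D_i|\le L$ and $\eta$ is the $j$-th entry of $\Lambda_i(D_i)$, we write $A_i(\eta)$ for the $j$-th row. Let $Z$ be the set of strings $(x_1,D_2,A_2,\dots,D_k,A_k)$ that satisfy two conditions.
\begin{enumerate}
\item[(a)] $|D_i|\le L$ for $i=2,\dots,k$.
\item[(b)] Whenever $(y_2,\dots,y_k)$ is such that each prefix $\eta_i=(y_2,\dots,y_i)$ lies in $\Lambda_i(D_i)$, we have
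\[
\psi\bigl(x_1,y_2,A_2(\eta_2),\dots,y_k,A_k(\eta_k)\bigr)=1 .
\]
\end{enumerate}
Apply Lemma~\ref{lem:embed} to $Z$. Let $U_1$ contain both elements of each bit of $x_1$. For $1<i<k$, let $U_i$ contain both elements of each bit of the record of stage $i$. Let $U_k$ be the rest of the universe. The set $B$ consists of the elements $e^0_{i,v}$ that stand for $v\notin D_i$, where $2\le i\le k$ and $v\in V$. Put $\Gamma=(k-1)q$. Since $N=(k-1)|V|$, Lemma~\ref{lem:list} gives
\[
N^{1-\eps}\Gamma\le(k-1)^2q\,|V|^{1-\eps}\le L .
\]

\emph{Correctness.} Suppose that $\Phi$ is true. Fix a winning strategy of the existential player, which gives $x_1$ and an answer $x_i(\eta)$ to each history $\eta$ of stage $i$. We show that Alice wins if Bob blocks at most $L$ elements per stage.

She starts with the elements encoding $x_1$. In stage $i$ she sets $D_i=\{v:e^0_{i,v}\in B_i\}$ and $A_i(\eta)=x_i(\eta)$ for all $\eta\in\Lambda_i(D_i)$. The remaining rows are zero. None of the elements encoding this record is blocked, and for $i<k$ she chooses exactly these elements. In stage $k$ the whole string is determined, and it satisfies (a) and (b). Hence it is the trace of a solution $S$. We have $S\cap U_i=S_i$ for $i<k$, and $S$ avoids $B_k$. Alice wins by choosing $S_k=S\cap U_k$.

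Now suppose that $\Phi$ is false, and fix a winning strategy of the universal player. If in some stage Alice does not take exactly one element of each pair, or if she violates (a), she cannot end with a solution. So assume that this never happens.

Bob reads $x_1$ from $S_1$ and maintains a play of the formula game. In stage $i$, his strategy gives the reply $y_i$ to $(x_1,y_2,\dots,x_{i-1})$. He forms $\eta_i=(y_2,\dots,y_i)$ and blocks $\{e^0_{i,v}:v\in E(\eta_i)\}$. This forces $E(\eta_i)\subseteq D_i$, so $\eta_i\in\Lambda_i(D_i)$. He then continues the play with $x_i=A_i(\eta_i)$. At the end $\psi$ is false on this play, so (b) fails and Alice's set is not a solution. Bob has blocked at most $(k-1)q=\Gamma$ elements.

\emph{Polynomial time.} Every sequence considered in (b) belongs to $\Lambda_k(D_k)$, so at most $L$ sequences have to be checked. Hence membership in $Z$ can be decided, and the instance built, in time polynomial in $k$ and $n$. This proves both statements.
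\end{proof}

The same proof applies if the budget is renewed in every stage.

\subsection{The cost version}

In the two-stage cost version of an LOP \cite{GW}, we are given first-stage costs $c_1$ and second-stage bounds $\underline c_2\le\overline c_2$. Let $C_\Gamma$ be the set of cost functions obtained from $\underline c_2$ by raising at most $\Gamma$ entries to their values in $\overline c_2$. With $\min\emptyset=\infty$, define
\[
\val(\Gamma)=\min_{S_1\subseteq\U(I)}\ \max_{c_2\in C_\Gamma}\ \min_{\substack{S_2\subseteq\U(I)\setminus S_1\\ S_1\cup S_2\in\F(I)}}\bigl(c_1(S_1)+c_2(S_2)\bigr).
\]
Here $N$ is the number of elements with $\underline c_2(e)<\overline c_2(e)$.

\begin{corollary}
For every SSP-NP-complete LOP and every fixed $\eps$, it is $\Sigma^p_3$-hard to distinguish $\val(N^{1-\eps}\Gamma)\le t$ from $\val(\Gamma)>t$.
\end{corollary}

\begin{proof}
Take the instance of Theorem~\ref{thm:multi} for $k=2$ and put
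\[
c_1=d+\kappa\one_{U_2},\qquad\underline c_2=d+\kappa\one_{U_1},\qquad\overline c_2=\underline c_2+\kappa\one_B .
\]
A choice that incurs a surcharge $\kappa$ costs more than $t$. A feasible choice therefore costs at most $t$ exactly when $S_1\subseteq U_1$, $S_2\subseteq U_2$, the set $S_2$ contains no raised element, and $S_1\cup S_2\in\sol(I)$. So for every budget $\Gamma'$, we have $\val(\Gamma')\le t$ if and only if Alice wins against $\Gamma'$.
\end{proof}

\section{Conclusion}

The hypotheses that make interdiction, regret and adjustable problems complete for levels of the polynomial hierarchy also determine how well they can be approximated with an NP oracle. For interdiction and for the budget in adjustable problems, the trivial factor $N$ has the optimal exponent. For regret, the factor $2$ can be improved by a term of order $N^{-1/2}$, and the exponent $1/2$ is optimal.

Several questions remain. We do not know whether tightness can be dropped under uniform reductions, or for costs of exponential size. Our multi-stage theorem does not settle the approximability of the objective value at a fixed budget, for instance for vertex cover with nonnegative costs. Finally, our lower bounds need an NP-complete nominal problem. They do not decide whether the factor $2$ can be beaten in polynomial time for shortest paths or spanning trees.

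\end{document}
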